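# Comparison of Sums of Independent Random Variables with Poisson and Binomial Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a sum of independent mean zero random variables that are bounded above and have a given total variance. We show that, outside a central range, the tail of $S$ is at most the corresponding Poisson tail, with no constant factor. For identically distributed summands the binomial law is exactly extremal from five standard deviations on. We also find the exact forms, for such sums, of Cantelli's inequality and of Chebyshev's inequality in Hilbert space at large deviations.

*Subject classification: 60E15, 60G50.*

Our starting point is Montgomery-Smith's inequality **[M-S]** for partial sums of independent identically distributed (i.i.d.) vectors: $\Pr(\|S_j\|>t)\le 3\Pr(\|S_k\|>t/10)$ for $j\le k$. It compares tails rather than moments, and it holds for every distribution. The price is two constants, one of them inside the probability. One would like a distribution-free comparison in which both constants equal $1$.

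The basic case is that of real variables with an upper bound and a given variance. Bennett **[Be]** and Hoeffding **[H]** compared the Laplace transform of the sum with that of a Poisson or binomial law. We compare the tails themselves.

Write $G_k$ for a gamma variable of shape $k$ and scale $1$, and $B_{k,j}$ for a beta variable. For integer $k$,
$$\Pr(G_k\le\lambda)=\Pr(\mathrm{Poisson}(\lambda)\ge k),\qquad \Pr(B_{k,n+1-k}\le p)=\Pr(\mathrm{Bin}(n,p)\ge k).$$

**Theorem 1.** *There is a universal constant $C$ with the following property. Let $X_1,\dots,X_n\le b$ be independent with mean zero and $\sum\mathbb EX_i^2\le V$, where $b,V>0$. Put $\lambda=V/b^2$ and $k=\lambda+t/b$. If $t\ge C(b+\sqrt V)$, then*
$$\Pr\Big(\sum X_i\ge t\Big)\le\Pr(G_k\le\lambda).$$

**Theorem 2.** *Let $X_1,\dots,X_n\le b$ be i.i.d. with mean zero and variance at most $\sigma^2$, where $b,\sigma>0$. Put $p=\sigma^2/(\sigma^2+b^2)$, $q=1-p$ and $k=np+qt/b$. If $t\ge5\sigma\sqrt n$ and $1\le k\le n$, then*
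$$\Pr\Big(\sum X_i\ge t\Big)\le\Pr(B_{k,n+1-k}\le p).$$

Both bounds are best possible at every integer $k$ in the stated range. Centered Bernoulli variables attain the second and approach the first. If $k>n$ in Theorem 2, the probability is zero, and the case $k<1$ is covered by Corollary 6. We do not know the best values of $C$ and of the number $5$.

Talagrand **[T]** found the factor that is missing from the exponential bounds, up to constants. Bentkus **[Bk]** obtained the binomial and Poisson tails at integer $k$ multiplied by $e^2/2$, for all $t$ and also for martingales. See **[P]** and **[F–G–L]** for refinements. To our knowledge the factor $1$ is new.

Exact problems for i.i.d. sums go back to Hoeffding and Shrikhande **[H–S]**. For nonnegative variables with given means, Ling **[L]** recently proved Samuels' conjecture, following work of Vlassis and Thomas **[V–T]**, and Chi, Sun and Wang **[C–S–W]** solved the i.i.d. problem. Those results involve no variance constraint, and we do not use them.

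We study a maximizer of the tail probability. The multiplier rule for such problems is standard (see **[Me]**), as is differentiating a probability along a family of product measures, in the manner of Margulis and Russo. Combining the two bounds the tail by a ratio of integrals of Laplace transforms, and this bound is exact for Bernoulli variables.

Fix $n$, $0<\lambda<n$ and $k>\lambda$, and put $d=k-\lambda$. Call independent variables $Y_1,\dots,Y_n\le1$ *admissible* if $\sum\mathbb EY_i=\lambda$ and $\sum\mathbb EY_i^2\le\lambda$. Let $S=\sum Y_i$ and $F=\Pr(S\ge k)$. Call the system *extremal* if it maximizes $F$, either among all admissible systems or among the i.i.d. ones. Maximizers exist, since both classes of laws are weakly compact and $F$ is upper semicontinuous.

**Lemma 3.** *Let $(Y_i)$ be extremal, with $F>0$. Then $\sum\mathbb EY_i^2=\lambda$, and there is $u\ge0$ such that $U_i=Y_i+u\ge0$ and the following holds. Put $\varphi_i(\tau)=\mathbb Ee^{\tau Y_i}$,*
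$$H_i(x)=\mathbb E\big[(Y_i-x)_+^2(Y_i+x+2u)\big],\qquad N_i=\mathbb EH_i(Y_i)=\mathrm{Cov}(U_i,U_i^2),$$
*and $N=\sum N_i$. When $N_i>0$, let $\xi_i$ have the law $N_i^{-1}H_i(x)\Pr(Y_i\in dx)$. Then*
$$N\ge d\,\mathbb EU_i^2\quad\text{for every }i,\tag{1}$$
$$\frac F{1-F}\le\frac{\int_{-\infty}^0I}{\int_0^\infty I},\qquad\text{where}\quad I(\tau)=\frac{e^{k\tau}}{\prod_j\varphi_j(\tau)}\sum_i\frac{N_i\,\mathbb Ee^{\tau\xi_i}}{\varphi_i(\tau)}.\tag{2}$$

*Proof:* Let $f_i(x)=\Pr(S-Y_i+x\ge k)$. Mix the laws with those of another admissible system $(Z_i)$ of the same kind and differentiate. This gives $\sum\mathbb Ef_i(Z_i)\le nF$.

Regard the supremum of $\sum\mathbb Ef_i(Z_i)$ as a function of the prescribed sum of means and of the bound on the sum of second moments. It is bounded, concave, and nondecreasing in the second argument, and $(\lambda,\lambda)$ is interior to its domain. Take a supergradient $(\beta,c)$, so $c\ge0$, and test it on constant $Z_i$. We obtain
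$$f_i(x)\le a_i+\beta x+cx^2\quad(x\le1),\qquad \sum a_i=nF-(\beta+c)\lambda .$$
Taking expectations shows that equality holds almost surely at $x=Y_i$, and that $c(\sum\mathbb EY_i^2-\lambda)=0$. Also
$$\sum\mathrm{Cov}(Y_i,f_i(Y_i))=\mathbb E[S-\lambda;\,S\ge k]\ge dF>0.\tag{3}$$
If $c=0$, then $f_i\ge0$ forces $\beta\le0$, which contradicts (3). So $c>0$, and the quadratic has the form $\alpha_i+c(x+u)^2$.

Since $f_i$ is nondecreasing, it cannot touch the quadratic at a point $x<\min(-u,1)$. As $\lambda<n$, it follows that $-u<1$ and $Y_i\ge-u$. Then $0\le\sum\mathbb EU_i(1-Y_i)=u(n-\lambda)$ gives $u\ge0$. Moreover $\alpha_i\ge f_i(-u)\ge0$, so $F\ge c\,\mathbb EU_i^2$. The left side of (3) equals $cN$, and (1) follows.

Now tilt every law by $e^{\tau x}$, and let $F(\tau)$ be the tilted probability of $\{S\ge k\}$. Its derivative is the sum over $i$ of the tilted covariances of $Y_i$ with the indicator of this event. Let $Y_i'$ be an independent copy of $Y_i$. The $i$-th covariance is
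$$\frac{\mathbb E\big[(Y_i-Y_i')_+\,e^{\tau S}e^{\tau Y_i'};\ S-Y_i+Y_i'<k\le S\big]}{\varphi_i(\tau)\prod_j\varphi_j(\tau)}.$$
Given $Y_i>Y_i'$, the event here has probability $f_i(Y_i)-f_i(Y_i')=c(Y_i-Y_i')(Y_i+Y_i'+2u)$. Replacing $e^{\tau S}$ by $e^{\tau k}$ therefore gives $F'\le cI$ for $\tau<0$ and $F'\ge cI$ for $\tau>0$. Finally $F(\tau)\le1$, and $F(\tau)\le e^{\tau d}$ for $\tau<0$ by Jensen's inequality. Integration gives (2). ∎

We use (2) as follows. Write $I=NWJ$, where $W$ is a reference weight, and let $\tau$ be random with density proportional to $W$. Then $F\le\Pr(\tau<0)$ provided that
$$\mathbb E[J\mid\tau<0]\le\mathbb E[J\mid\tau>0].\tag{4}$$

Throughout, $L=1+u$, $h(\tau)=e^\tau-1-\tau-\tau^2/2$, and
$$g_\tau(x)=\frac{e^{\tau x}-1-\tau x}{x^2}=\tau^2\int_0^1(1-s)e^{s\tau x}\,ds,\qquad D(\tau)=g_\tau(1)-g_\tau(-u).$$
The next lemma adds a remainder to Bennett's estimate.

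**Lemma 4.** *Let $-u\le Y\le1$ and $M=\mathbb E[Y^2(1-Y)]$. Then*
$$\mathbb Ee^{\tau Y}=1+\tau\,\mathbb EY+g_\tau(1)\,\mathbb EY^2-r(\tau),$$
*where $r(\tau)\le0$ for $\tau\le0$. For $\tau\ge0$ we have $r(\tau)\ge MD(\tau)/L$ and*
$$D(\tau)\ge\max\Big\{h(\tau),\ \frac{L\tau^3}{6+2u\tau}\Big\}.$$

*Proof:* We have $r(\tau)=\mathbb E[Y^2(g_\tau(1)-g_\tau(Y))]$. The function $g_\tau$ is convex, increasing if $\tau>0$ and decreasing if $\tau<0$. This gives the bounds on $r$.

For $\tau\ge0$, we have $g_\tau(1)-g_\tau(0)=h(\tau)\ge\tau^3/6$ and $g_\tau(0)-g_\tau(-u)\ge u\tau^3/(6+2u\tau)$. With $a=u\tau$, the latter says $(6+2a)e^{-a}\le6-4a+a^2$, which follows by differentiating twice. ∎

**Lemma 5.** *In the i.i.d. case of Lemma 3, drop the indices and put $p=\lambda/n$, $q=1-p$,*
$$\gamma=p+u,\qquad w=\frac{npq}d,\qquad \kappa=\min(\gamma,2w),\qquad \varepsilon=\frac M{Lpq}.$$
*Then $-\mathbb E\xi\le\kappa\varepsilon$ and $\mathbb E\xi^2\le(pq+w\gamma)\varepsilon$.*

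*Proof:* Let $\mu_i=\mathbb EU^i$. Then $\mu_1=\gamma$ and $N_1=\mu_3-\mu_1\mu_2=pq(1+2u-L\varepsilon)$. By (1), $\mu_2/N_1\le n/d$.

Put $a=N_1/(pq)$ and $a'=a\mu_1-\mu_2=L(u-\gamma\varepsilon)$. The variable $U^2-aU+a'$ is orthogonal to $1$ and $U$, so its second moment is $\mu_4-a\mu_3+a'\mu_2\ge0$. Hence $\mu_1\mu_4-\mu_2\mu_3\ge a'N_1$. For an independent copy $U'$ we have $\min(U,U')\ge UU'/L$, so
$$N_1\mathbb E(\xi+u)=\tfrac12\mathbb E\big[(U-U')^2(U+U')\min(U,U')\big]\ge\frac{\mu_1\mu_4-\mu_2\mu_3}L.$$
Thus $-\mathbb E\xi\le\gamma\varepsilon$.

Next write $H(x)=(1-x)\tilde H(x)$, with $\tilde H(1)=0$. Then $\tilde H(x)=\mathbb E\psi_U(x+u)$ for $x<1$, where
$$\psi_U(s)=\frac{(U-s)_+^2(U+s)}{L-s}.$$
We claim that $\psi_U\le U^3/L$ and $-\psi_U'\le2U^2/L$ on $[0,L)$. The first bound is immediate. For the second, scale to $L=1$ and put $r=(U-s)/(1-s)$ for $s<U$. Then
$$2U^2+\psi_U'(s)=2s^2(1-r)^2+r^2(1-s)(1+r)\ge0.$$
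Since $\mathbb E[Y(1-Y)]=0$, the claim gives
$$-N_1\mathbb E\xi=\mathbb E\big[Y(1-Y)(\tilde H(0)-\tilde H(Y))\big]\le\frac{2\mu_2M}L,\qquad N_1\mathbb E\xi^2\le\frac{\mu_3M}L.$$
Now use $\mu_2/N_1\le n/d$ and $\mu_3=N_1+\gamma\mu_2$. ∎

*Proof of Theorem 2:* The variables $p+qX_i/b$ are admissible with $\lambda=np$, and the hypothesis on $t$ says $d\ge25w$. If $n=1$, then $k=1$ and $F\le\mathbb EY^2\le p$. So let $n\ge2$, and take an i.i.d. extremal system with $F>0$. Put
$$j=n+1-k,\quad \ell=jp,\quad e^\theta=kq/\ell,\quad z=e^\theta-1,\quad d'=d-p=\ell z,\quad \rho=w/\ell.$$
As $nq=d+j-1$, we have $w=p+p(j-1)/d$. So $p\le w\le d/25$ and $\rho=\frac1j+\frac{j-1}{jd}$. If $d\le1$, then $d^2\ge25q(k-d)\ge(25-d)(1-d)$, so in all cases $d\ge25/26$. It follows that
$$\frac1j\le\rho,\qquad \frac1d\le\frac{26}{25}\rho,\qquad \frac1{d'}\le\frac{13}{12}\rho,\qquad \rho\le\min\Big(\frac z{24},\frac{26}{25}\Big).\tag{5}$$
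By (1), $\gamma^2\le w(1+2\gamma)$. Hence $(\gamma/d)^2\le\frac2{25}(\gamma/d)+\frac{26}{625}$, and so $\gamma\le d/4$.

Let $\varphi_0=q+pe^\tau$ and $W=e^{k\tau}\varphi_0^{-n-1}$. Then $P=pe^\tau/\varphi_0$ has the law of $B_{k,j}$, and $\tau<0$ means $P<p$. We must prove (4) for
$$J(\tau)=(\varphi_0/\varphi)^{n+1}\,\mathbb Ee^{\tau\xi}.$$

For $\tau<0$, Lemmas 4 and 5 give
$$J\le\mathbb Ee^{\tau\xi}\le1+\varepsilon\big(\kappa|\tau|+(pq+w\gamma)g_\tau(-u)\big).$$
On this half-line $(\log W)'=k-(n+1)P\ge d'$. So, given $\tau<0$, the variable $|\tau|$ is stochastically smaller than an exponential variable of rate $d'$. Therefore
$$\mathbb E[J\mid\tau<0]\le1+\varepsilon R,\qquad R=\frac1{d'}\Big(\kappa+\frac{pq+w\gamma}{d-\gamma}\Big).$$

For $\tau>0$, the same lemmas and Jensen's inequality give
$$\log J\ge\varepsilon(\Gamma-\kappa\tau),\qquad \Gamma=(n+1)p(1-P)D(\tau).$$
Extend $\Gamma$ by zero to $\tau\le0$. It is then a convex function of $P$. Indeed $D(0)=D'(0)=0$, and for $\tau>0$ the second derivative in $P$ is a positive multiple of $D''-D'=(1-e^{-u\tau})(1+1/u)\ge0$. (Expressions at $u=0$ are read as limits.) The value $\mathbb EP=k/(n+1)$ corresponds to $\tau=\theta$, so $\mathbb E\Gamma\ge\ell D(\theta)$.

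The digamma function lies between $\log x-1/x$ and $\log x$, so $\mathbb E\tau\le\theta+1/j$. Also $\kappa\,\mathbb E[|\tau|;\tau<0]\le R\Pr(\tau<0)$. Since $J\ge1+\log J$, we conclude that (4) follows from
$$\ell D(\theta)\ge\kappa(\theta+1/j)+R.\tag{6}$$

First suppose that $\theta\ge1.4$. Since $pq=wd/n\le wd/2$ and $\gamma\le d/4$, we have $R\le3w/d'$. By (5) and Lemma 4, it is enough to show
$$h(\theta)\ge\rho(2\theta+5.25\rho).$$
For $\theta\ge3.1$ the right side is at most $2.08\,\theta+5.68$, while $h(3.1)>13.2$ and $h'>2.08$. For $1.4\le\theta\le3.1$ we have $\rho\le z/24\le0.285\,\theta$, so the right side is at most $\frac7{48}\theta z$. The power series of $h(\theta)-\frac7{48}\theta z$ has two sign changes, so it has at most two positive zeros. It is negative near $0$ and near $\infty$, and positive at $1.4$ and at $3.1$. Hence it is positive between these two points.

Now suppose that $\theta<1.4$. Then $y=\theta/z$ lies in $[0.45,1]$, and $\rho\le0.091\,\theta<0.128$. Using $pq\le\kappa$, $w\gamma\le\kappa d/8$ and (5), we get $R\le1.5\kappa\rho$. So the right side of (6) is at most $1.25\kappa\theta$.

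Let $u_1=2w-p$, so that $\kappa=p+\min(u,u_1)$. The quantity $D$ increases with $u$, and $(1+u)/(p+u)$ decreases with $u$. Lemma 4 therefore gives
$$\frac{\ell D(\theta)}\kappa\ge\frac{(1+u_1)\theta^3}{2\rho(6+2u_1\theta)}\ge\frac{12\theta^2y(1+u_1)}{6+2u_1\theta}.$$
So it is enough that $12\theta y+u_1\theta(12y-2.5)\ge7.5$. We have $1/j<0.128$ and $jz\ge24$, whence
$$u_1\ge2(w-p)=\frac{2(j-1)}{jz+1}\ge\frac5{3z}.$$
Also $\theta\ge2(1-y)$. Thus the expression in question is at least $y(19.8-4y)$, which exceeds $8$ on $[0.45,1]$. ∎

*Proof of Theorem 1:* Take $b=1$. By continuity we may assume $\sum\mathbb EX_i^2<\lambda$, at the cost of doubling $C$. Append $n'$ constants equal to $\lambda/n'$, with $n'$ large. This gives an admissible system with $d=t\ge C(1+\sqrt\lambda)$. So it suffices to treat an extremal system with $F>0$. Below $C$ is large, and the constants implied by $\lesssim$ and $O(\cdot)$ do not depend on it.

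Let $\theta=\log(k/\lambda)$ and $z=e^\theta-1=d/\lambda$. Then $\theta d\ge C/2$ and $k\le2d^2/C$. If $\theta\le1$, then also $\lambda\theta^2\ge C^2/4$. Put
$$m_i=\mathbb EY_i,\quad v_i=\mathbb EY_i^2,\quad M_i=\mathbb E[Y_i^2(1-Y_i)],\quad e_i=m_i-v_i,\quad \pi_i=N_i/N.$$
We have $N_i\le2Lv_i$, and some $m_i$ is positive. So (1) gives $u^2\le2L/z$. Hence $u\theta\le4$ and $1+2u\le d/2$.

By the Cauchy–Schwarz inequality, $e_i^2\le(1-m_i)M_i\le LM_i$, and $a_i=\mathbb EY_i^-$ satisfies $a_i^2\le M_i$. Also $a_i\mathbb E(Y_i^-)^2\le\mathbb E(Y_i^-)^3\le M_i$ and $\mathbb E(Y_i^+)^2\le m_i+a_i$. Consequently
$$v_im_i^++v_ia_i\lesssim m_i^2+M_i.\tag{7}$$

Let $\chi(x)=\min(x^2,|x|)$, and define
$$\Delta_i=\begin{cases}\theta^3M_i+\theta^2m_i^2,&\theta\le1,\\ e^\theta M_i+\chi(e^\theta v_i),&\theta>1,\end{cases}\qquad\Delta=\sum\Delta_i,$$
$$\Pi=\sum\pi_i\Big(\theta\,\mathbb E\xi_i^-+\log\big(1+\theta m_i^++g_\theta(1)v_i\big)\Big).$$
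If $\theta>1$, then $L\le5$, and so
$$m_i^2+v_i^2+M_i\lesssim e^{-\theta}\Delta_i.\tag{8}$$

Take $W=\exp(k\tau-\lambda(e^\tau-1))$, so that $\lambda e^\tau$ has the law of $G_k$. Then
$$J=e^K\sum\pi_i\frac{\mathbb Ee^{\tau\xi_i}}{\varphi_i},\qquad K=\lambda(e^\tau-1)-\sum\log\varphi_i=\sum\big(r_i+\delta_i-\log(1+\delta_i)\big),$$
where $\delta_i=\varphi_i-1$ and $r_i$ is the remainder in Lemma 4. We shall prove, for a universal $c_0>0$, that
$$\mathbb E[J\mid\tau>0]\ge1+c_0\Delta-O(\Pi),\tag{9}$$
$$\mathbb E[J\mid\tau<0]\le1+O(\Delta/C^2)+O(\Pi),\tag{10}$$
$$\Pi\lesssim\Delta/\sqrt C.\tag{11}$$
For large $C$ these give (4), and hence the theorem.

To prove (9), note that $K\ge0$ for $\tau>0$. By Chebyshev's inequality, $z/2\le e^\tau-1\le3z/2$ with probability at least $1/2$. On this event Lemma 4 gives $r_i\gtrsim\theta^3M_i$ if $\theta\le1$, and $r_i\gtrsim e^\theta M_i$ if $\theta>1$. Moreover $\delta_i-\log(1+\delta_i)\gtrsim\chi(\delta_i)$, and
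$$\delta_i+r_i=(e^\tau-1)m_i-g_\tau(1)e_i=(e^\tau-1)v_i+\tau e_i.$$
Use the first expression if $\theta\le1$, and the second if $\theta>1$. In either case the square of the term containing $e_i$ is $O(r_i)$, because $e_i^2\le LM_i$. Since $\chi$ is subadditive up to a constant, $K\gtrsim\Delta$ on this event.

Next, $\mathbb E[(e^\tau-1)^2\mid\tau>0]\le4z^2$. This implies $\mathbb E[\tau\mid\tau>0]\le2\theta$. It also implies $\mathbb E[g_\tau(1)\mid\tau>0]\lesssim g_\theta(1)$, since $g_\tau(1)$ is comparable to $\chi(e^\tau-1)$ for $\tau>0$. Finally, for $\tau>0$,
$$J\ge1+\log J\ge1+K-\sum\pi_i\Big(\tau\,\mathbb E\xi_i^-+\log\big(1+\tau m_i^++g_\tau(1)v_i\big)\Big).$$
Averaging, with Jensen's inequality for the logarithm, gives (9).

To prove (10), put $s=-\tau>0$. Its conditional density is at most $2d\exp(-ds-\lambda g_{-s}(1))$. From $\varphi_i\ge e^{-sm_i}$ we get
$$K\le\lambda g_{-s}(1),\qquad J\le e^K(1+se^{sL}\Pi'),\qquad\text{where }\ \Pi'=\sum\pi_i(\mathbb E\xi_i^-+m_i^+).$$
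Since $r_i\le0$ and $\varphi_i\ge e^{-s}$, we also have
$$K^+\le e^s\sum\delta_i^2\lesssim e^{(1+2u)s}\sum(s^2m_i^2+s^4v_i^2).$$
Using $e^K-1\le K^+e^{K^+}$, we obtain
$$\mathbb E[J-1\mid\tau<0]\le2d\int_0^\infty e^{-ds}(K^++se^{sL}\Pi')\,ds\lesssim\sum\Big(\frac{m_i^2}{d^2}+\frac{v_i^2}{d^4}\Big)+\frac{\Pi'}d.$$
The last term is $O(\Pi)$, as $1/d\lesssim\min(\theta,1)$. The sum is $O(\Delta/C^2)$. For $\theta>1$ this follows from (8). For $\theta\le1$ it follows from $v_i^2\le2m_i^2+2LM_i$, $L\le d$ and $\theta d\ge C/2$.

To prove (11), first suppose that $N\ge\lambda L/2$. For $-u\le x<0$ we have $H_i(x)\le4L(v_i+x^2)$. Hence
$$\Pi\lesssim\frac1\lambda\sum\Big(\theta\,\mathbb E(Y_i^-)^3+\theta v_ia_i+v_i\log\big(1+\theta m_i^++g_\theta(1)v_i\big)\Big).$$
If $\theta\le1$, then (7) and the bound $\theta v_i^2\lesssim m_i^2+M_i$ give
$$\Pi\lesssim\frac\theta\lambda\sum(m_i^2+M_i)\le\frac\Delta{\lambda\theta^2}\lesssim\frac\Delta{C^2}.$$
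If $\theta>1$, put $x_i=e^\theta v_i\le k$. We have $\theta\,\mathbb E(Y_i^-)^3\le\theta uM_i\le4M_i$ and $m_i^+\le v_i+\sqrt{M_i}$. So
$$\Pi\lesssim\frac1k\sum\Big(e^\theta M_i+\theta x_i\sqrt{M_i}+x_i\log(1+2x_i)\Big)\lesssim\frac\Delta{\sqrt k},$$
where we used $\theta\sqrt{M_i}\lesssim\sqrt{\Delta_i}$ and $x_i\le\sqrt{k\chi(x_i)}$. As $k\ge C$, this is enough.

Finally suppose that $N<\lambda L/2$. We have $N_i=(1+2u)v_i-M_i-m_iv_i-2um_i^2$, so (7) gives
$$\sum(M_i+Lm_i^2)\gtrsim\lambda L.$$
If $\theta\le1$, then $\theta L\le5$, so $\Delta\gtrsim\theta^3\lambda L\gtrsim C^2\theta L$. On the other hand, $\xi_i^-\le u$ and $v_i\le L^2$ give $\Pi\lesssim\theta L$. If $\theta>1$, then (8) gives $\Delta\gtrsim k$, whereas $\Pi\le4+\log(1+\theta\sqrt\lambda+k)\lesssim\log k$. In both cases (11) follows. ∎

It is tempting to hope that the theorems hold for all $t>0$, but they do not. Take $b=\sigma=1$ and $t=1.8\sqrt n$, and let the $X_i$ take two values, the larger being $t/n$. Then
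$$\Pr\Big(\sum X_i\ge t\Big)=(1+t^2/n^2)^{-n}\to e^{-3.24}>0.039,$$
while both bounds tend to $1-\Phi(1.8)<0.036$. The term $b$ in the hypothesis of Theorem 1 is needed as well. A single centered Bernoulli variable with a small parameter $\lambda$ has tail $\lambda>1-e^{-\lambda}$ at $k=1$.

For i.i.d. sums the upper bound on the summands can be removed. This gives the exact form of Cantelli's inequality.

**Corollary 6.** *Let $X_1,\dots,X_n$ be i.i.d. with mean zero and variance at most $\sigma^2$, and let $t\ge5\sigma\sqrt n$. Define $p\in(0,1/n)$ by $t=\sigma(1-np)/\sqrt{p(1-p)}$. Then*
$$\Pr\Big(\sum X_i\ge t\Big)\le1-(1-p)^n,$$
*and a two-valued distribution gives equality.*

*Proof:* Let $Y_i=p+\sqrt{p(1-p)}\,X_i/\sigma$. Then $\mathbb EY_i=p$ and $\mathbb EY_i^2\le p$, and the event is $\{\sum Y_i\ge1\}$. Bernoulli $Y_i$ give equality.

Let $\epsilon=\Pr(Y_1>1)<p$, and let $Z$ be $Y_1$ conditioned on $Y_1\le1$. Its mean $\mu$ and its second moment are both at most $p'=(p-\epsilon)/(1-\epsilon)$. Put
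$$Z'=1-\frac{1-p'}{1-\mu}(1-Z).$$
Then $Z\le Z'\le1$ and $\mathbb EZ'=p'$. Also $\mathbb EZ'^2\le p'$, because $(1-p')(1+p'-2\mu)\le(1-\mu)^2$. Since $p'\le p\le1/26$, Theorem 2 applies to $Z'-p'$ with $k=1$. Therefore
$$\Pr\Big(\sum Y_i<1\Big)\ge(1-\epsilon)^n(1-p')^n=(1-p)^n.\qquad∎$$

The inequality of **[M-S]** concerns norms. In Hilbert space, the exact bound for the norm can be found by a direct argument.

**Theorem 7.** *Let $X_1,\dots,X_n$ be i.i.d. with mean zero in a separable Hilbert space, with $\mathbb E\|X_1\|^2=\sigma^2$. If $t\ge25\sigma\sqrt n$, then*
$$\Pr\Big(\Big\|\sum X_i\Big\|\ge t\Big)\le1-(1-\sigma^2/t^2)^n.$$

*Proof:* Take $t=1$ and $p=\sigma^2$, so $np\le1/625$. Call a summand *large* if its norm exceeds $1/4$. Let $r$ be the probability of this, so $nr\le16/625$, and put $x=r-p$.

Let $T_j$ be a sum of $j$ independent copies of $X_1$ conditioned not to be large. Put $m=\mathbb ET_1$, $v=\mathbb E\|T_1\|^2$ and
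$$w=\mathbb E\|T_n\|^2=nv+n(n-1)\|m\|^2.$$
We have $(1-r)v\le p$ and $(1-r)^2\|m\|^2\le rp$, so $w\le0.0017$. Also $\|\mathbb ET_n\|\le\sqrt w$ and $\mathbb E\|T_n-\mathbb ET_n\|^4\le3w^2+w/4$. Hence $\Pr(\|T_n\|\ge1)\le w/3$.

Let $X$ be a copy of $X_1$ independent of $T_{n-1}$, let $A$ be the event that it is large, and put $Q=\|T_{n-1}+X\|^2$. Since $\mathbb E[X;A]=-(1-r)m$,
$$\mathbb E[1-Q;A]=x+(1-r)\big(v+2(n-1)\|m\|^2\big)-r\,\mathbb E\|T_{n-1}\|^2\ge x+\frac{(1-r-nr)w}n.$$
Let $a=1\pm\frac1{64}$, with the sign of $x$. On $A$ we have
$$1_{Q<1}\ge a(1-Q)-\tfrac1{64}1_{\|T_{n-1}\|>1/8}.$$
The contribution of the last term on $A$ is at most $rw$. Counting the outcomes with at most one large summand, we obtain
$$\Pr\Big(\Big\|\sum X_i\Big\|<1\Big)\ge(1-r)^n+(1-r)^{n-1}\Big(nx+\frac{n|x|}{64}+w\Big[\frac{63}{64}(1-r-nr)-nr-\frac13\Big]\Big).$$
The square bracket is positive. By Taylor's formula,
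$$(1-p)^n\le(1-r)^n+n(1-r)^{n-1}x+n^2x^2/2.$$
Since $n|x|/2\le8/625<(1-r)^{n-1}/64$, the result follows. ∎

Theorem 7 is attained in $\mathbb R^n$. Let $X_1$ be zero with probability $1-\sigma^2/t^2$, and otherwise uniform on the vertices of a regular simplex inscribed in the sphere of radius $t$ about the origin. Any nonempty sum of at most $n$ vertices has norm at least $t$. Here too some restriction on $t$ is needed: for two random signs and $t=2$, the probability is $1/2>7/16$.
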